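\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{amscd}

\title{A short proof of equivariant formality for flat $SU(2)$-bundles over nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Baird's theorem that the conjugation action on $Hom(\pi_1(\Sigma),SU(2))$ is equivariantly formal when $\Sigma$ is a closed nonorientable surface. The proof also yields the rational Betti numbers and the equivariant cohomology ring. It rests on a single map of long exact sequences, decomposed under the involutions that change the sign of one generator.
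\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed surface and $G$ a compact connected Lie group. The \textbf{moduli stack of flat $G$-bundles over $\Sigma$} is the quotient of $Hom(\pi_1(\Sigma),G)$ by conjugation, so its cohomology is the equivariant cohomology of this variety. For orientable $\Sigma$, Atiyah-Bott \cite{ab} studied it through the Yang-Mills functional. For nonorientable $\Sigma$ and $G=SU(2)$, it was determined by Baird \cite{b1}, whose central result is that the action is equivariantly formal. Ho-Liu \cite{hl} used his formulas to prove that the Yang-Mills stratification is antiperfect in rank two, and the rank three results of \cite{b2} and \cite{b3} also depend on them.

Formality is a consequence of the Betti numbers, and we know of two earlier ways to find these. Baird's induction alternates between a smooth variety and a singular one. It uses the critical values of two maps, two applications each of Poincar\'e duality and of Durfee's theorem on neighbourhoods of algebraic sets, and a theory of cohomological Galois covers. More recently, Vogel \cite[\S 4.4]{v} recovered the ordinary cohomology from a topological quantum field theory built on the six-functor formalism. His calculation takes place in the derived category of sheaves on $G$, starting from the direct image of the constant sheaf under $g\mapsto -g^2$.

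The proof given here needs only the exact sequence of a closed subset, the K\"unneth formula and Borel's criterion for formality. It does not use smoothness, duality or sheaves, and no connecting homomorphism has to be computed.

\subsection{Summary of results}

Let $G=SU(2)$ be the group of unit quaternions and $T\subset G$ the circle of unit complex numbers. For $n\geq 0$ and $c\in T$, set
$$X_n(c):=\{(g_0,\dots,g_n)\in G^{n+1} \mid g_0^2\cdots g_n^2=c\},$$
with $T$ acting by conjugation. If $\Sigma$ is the connected sum of $n+1$ projective planes, then $Hom(\pi_1(\Sigma),G)=X_n(1)$. Put
$$\delta=\delta(n,c):=\begin{cases}1&\text{if } (-1)^nc=-1,\\ 0&\text{otherwise.}\end{cases}$$

\begin{thm}[Baird]\label{main}
For all $n\geq 0$ and $c\in T$, the $T$-space $X=X_n(c)$ is equivariantly formal. Thus $H_T(X)\cong H(X)\otimes H(BT)$, and the inclusion $i$ of the fixed points induces an injection
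$$i^*: H_T(X)\hookrightarrow H_T(X^T).$$
The Poincar\'e polynomial of $X$ is
\begin{equation}\label{poincare}
P_t(X)=(1+t^3)^n+t^{2\delta}(t+t^2)^n.
\end{equation}
\end{thm}

For $c=\pm1$ this is \cite[Theorems 1.2 and 4.7]{b1}. There the other values of $c$ are reduced to these by a deformation argument, whereas we treat all $c$ together.

The fixed locus $X^T$ is a pair of $n$-tori. Its equivariant cohomology is generated by classes $x_1,\dots,x_n$ of degree one, the generator $u$ of $H(BT)=\Q[u]$, and a class $e$ of degree zero with $e^2=1$ (see \S\ref{fixed}). For $J\subset\{1,\dots,n\}$, write $x_J$ for the product of the $x_j$, $j\in J$, in increasing order. The ring structure, found in \cite[Propositions 5.3--5.5]{b1}, is as follows.

\begin{thm}[Baird]\label{ring}
The map $i^*$ identifies $H_T(X)$ with the subalgebra $R_+\oplus R_-$ of $H_T(X^T)$, where
$$R_+:=\mathrm{span}\{x_Ju^l \mid l\geq |J|\},\qquad R_-:=\mathrm{span}\{e\,x_Ju^l \mid l+|J|\geq n+\delta\}.$$
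\end{thm}

The idea is to use all $n+1$ sign changes $g_j\mapsto -g_j$ at once. Forgetting one coordinate maps $X_n(c)$ to $G^n$, with fibre $S^2$ over $X_{n-1}(-c)$ and fibre $S^0$ elsewhere. On the classes negated by every sign change, $G^n$ contributes nothing, so $X_n(c)$ has at most twice as many such classes as $X_{n-1}(-c)$. The resulting upper bound on $\dim H(X)$ coincides with Borel's lower bound.

Several ingredients come from the earlier proofs. From Baird we take the splitting of cohomology by one sign change, whose invariant part is $H(G^n)$ \cite[Proposition 4.6]{b1}, and the use of Borel's inequality to turn an upper bound into an equality \cite[Lemma 4.12]{b1}. We also follow him in finding the image of $i^*$ from one inclusion and a dimension count. Separating the fibre $S^2$ from the others is the counterpart, for spaces, of the localization triangle used in \cite[Proposition 4.21]{v}. The simplification comes from Lemma \ref{key}, which replaces both halves of Baird's induction, and from Lemma \ref{minus}, which replaces his second induction by a comparison of degrees.

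In \S\ref{fixed} we describe the fixed points and state Borel's criterion. Theorem \ref{main} is proved in \S\ref{cohomology}. In \S\ref{localization} we deduce Theorem \ref{ring} and the $G$-equivariant versions of both theorems.

\emph{Notational conventions}: Cohomology has rational coefficients, $H=H^*$, and $H_c$ is cohomology with compact supports. All compact spaces below are real algebraic sets, so singular and \v{C}ech cohomology agree and are finite dimensional. Inequalities between polynomials are meant coefficientwise.

\section{The $T$-fixed points}\label{fixed}

Fix $b\in T$ with $b^2=c$.

\begin{lem}\label{tori}
The fixed locus of $X=X_n(c)$ is homeomorphic to $T^n\times\{\pm1\}$. In particular $\dim H(X^T)=2^{n+1}$.
\end{lem}

\begin{proof}
Since $T$ is its own centralizer, $X^T=X\cap T^{n+1}$. On $T^{n+1}$ the defining equation says that $e:=b^{-1}g_0\cdots g_n$ equals $\pm1$. So $(g_1,\dots,g_n,e)$ is the required homeomorphism.
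\end{proof}

We regard $e$ as an element of $H^0(X^T)$, and let $x_j$ be the pullback by $g_j$ of a generator $x\in H^1(T)$. The monomials $x_Ju^l$ and $e\,x_Ju^l$ then form a basis of $H_T(X^T)=H(X^T)\otimes\Q[u]$.

A $T$-space $A$ is \textbf{equivariantly formal} if the map $H_T(A)\to H(A)$ is onto. We use the following standard consequence of the localization theorem (see \cite[IV 5.5]{bor} and \cite[Chapter 3]{ap}).

\begin{prop}[Borel]\label{borel}
Let $A$ be a compact invariant real algebraic subset of a finite dimensional representation of $T$. Then
$$\dim H(A^T)\leq \dim H(A),$$
with equality if and only if $A$ is equivariantly formal. In that case $H_T(A)\cong H(A)\otimes \Q[u]$ as graded $\Q[u]$-modules, and $H_T(A)\to H_T(A^T)$ is injective.
\end{prop}

\section{Cohomology of $X_n(c)$}\label{cohomology}

\subsection{Sign changes}

The \textbf{sign change} $\sigma_j$ is the involution of a product of copies of $G$ that replaces $g_j$ by $-g_j$. Sign changes commute with each other and with conjugation, and they preserve $X_n(c)$.

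If $A\subset G^r$ is preserved by all $r\geq 1$ of them, its cohomology is a direct sum of simultaneous eigenspaces. Let $H(A)_+$ be the subspace on which \emph{every} sign change acts as $+1$, and $H(A)_-$ the subspace on which \emph{every} sign change acts as $-1$. We use the same notation for $H_c$ and $H_T$. Passing to eigenspaces preserves exact sequences.

We need three elementary facts.
\begin{enumerate}
\item[(i)] Since $G$ is connected, each sign change of $G^r$ is homotopic to the identity. Hence $H(G^r)_+=H(G^r)$ and $H(G^r)_-=0$.
\item[(ii)] The square roots of $-1$ form the equator $S^2=\{\re\, g=0\}$. Any other $h\in G$ has exactly two square roots, $\pm(1+h)/|1+h|$, which are distinguished by the sign of the real part. This follows from the identities $1+g^2=2\,\re(g)\,g$ and $(1+h)^2=|1+h|^2h$.
\item[(iii)] For $m=0$ or $2$, let $S^m$ carry the antipodal map. Then $H(S^m)_+$ consists of the constants, and $H(S^m)_-$ is a line in degree $m$.
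\end{enumerate}

\begin{lem}\label{key}
Let $n\geq1$, $X=X_n(c)$ and $Y=X_{n-1}(-c)$.
\begin{enumerate}
\item[(a)] $H(X)=H(X)_+\oplus H(X)_-$, and $H(X)_+\cong H(G^n)$.
\item[(b)] For every $d$ there is an exact sequence
$$H^{d-1}(Y)_-\longrightarrow H^d(X)_-\longrightarrow H^{d-2}(Y)_-.$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j\in\{0,\dots,n\}$, let $\rho_j:X\to G^n$ forget the coordinate $g_j$, and put $U=G^n\setminus Y$. The equation of $X$ expresses $g_j^2$ as a continuous function on $G^n$. Because $-1$ is central, this function equals $-1$ exactly on $Y$. So (ii) gives
$$\rho_j^{-1}(Y)\cong S^2\times Y,\qquad \rho_j^{-1}(U)\cong S^0\times U.$$
In both products $\sigma_j$ acts by the antipodal map on the sphere, and the other sign changes act on the second factor. The proper map $\rho_j$ induces a map of long exact sequences
$$\begin{CD}
\cdots @>>> H_c^d(U) @>>> H^d(G^n) @>>> H^d(Y) @>>> \cdots\\
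@. @VVV @VV\rho_j^*V @VVV @.\\
\cdots @>>> H_c^d(S^0\times U) @>>> H^d(X) @>>> H^d(S^2\times Y) @>>> \cdots
\end{CD}$$

(a) Take $\sigma_j$-invariants in the bottom row. By (iii) and the K\"unneth formula the outer vertical maps become isomorphisms, so the five lemma gives $\rho_j^*:H(G^n)\cong H(X)^{\sigma_j}$. By (i), all the other sign changes fix the image of $\rho_j^*$. Hence $H(X)^{\sigma_j}=H(X)_+$. This holds for every $j$, so a simultaneous eigenvector is either fixed by all the sign changes or negated by all of them.

(b) By (iii), the minus part of the bottom row reads
$$H^d_c(U)_-\longrightarrow H^d(X)_-\longrightarrow H^{d-2}(Y)_-.$$
Since $H(G^n)_-=0$, the minus part of the top row gives $H^d_c(U)_-\cong H^{d-1}(Y)_-$.
\end{proof}

\subsection{Betti numbers and formality}

Write $P_t^-(X)$ for the Poincar\'e polynomial of $H(X)_-$.

\begin{proof}[Proof of Theorem \ref{main}]
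By (ii), $X_0((-1)^nc)$ is the sphere $S^{2\delta}$. Applying Lemma \ref{key}(b) $n$ times, and then (iii), we get
\begin{equation}\label{bound}
P_t^-(X_n(c))\ \leq\ (t+t^2)^n\,P^-_t\big(X_0((-1)^nc)\big)\ =\ t^{2\delta}(t+t^2)^n.
\end{equation}
Lemma \ref{key}(a), which also holds for $n=0$ by (iii), now gives
$$P_t(X)\ \leq\ (1+t^3)^n+t^{2\delta}(t+t^2)^n.$$
At $t=1$ the right side is $2^{n+1}$, which is $\dim H(X^T)$ by Lemma \ref{tori}. Proposition \ref{borel} forces $\dim H(X)=\dim H(X^T)$, and so gives formality and the injectivity of $i^*$. It also forces equality in every coefficient, both in the last inequality and in (\ref{bound}). This proves (\ref{poincare}).
\end{proof}

\section{The image of the localization map}\label{localization}

Let $X=X_n(c)$. On $X^T\cong T^n\times\{\pm1\}$, each sign change acts by a translation of $T^n$ and exchanges the two components. It therefore fixes $x_Ju^l$ and negates $e\,x_Ju^l$.

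By averaging, choose a graded linear section of $H_T(X)\to H(X)$ that commutes with the sign changes. The Leray-Hirsch isomorphism $H(X)\otimes\Q[u]\cong H_T(X)$ then commutes with them too. So $H_T(X)=H_T(X)_+\oplus H_T(X)_-$, and by \S\ref{cohomology} the two summands have Poincar\'e series
\begin{equation}\label{series}
\frac{(1+t^3)^n}{1-t^2}\qquad\text{and}\qquad\frac{t^{2\delta}(t+t^2)^n}{1-t^2}.
\end{equation}

\subsection{The plus part}

\begin{lem}\label{plus}
$R_+\subset i^*(H_T(X)_+)$.
\end{lem}

\begin{proof}
The conjugation action of $T$ on $G$ has fixed set $T$, and $\dim H(G)=\dim H(T)$. By Proposition \ref{borel}, $H^3_T(G)$ is nonzero and injects into $H^3_T(T)=\Q\,xu$. So $xu$ extends to $G$. Pulling back by $g_j:X\to G$ shows that $x_ju$ lies in the image of $i^*$. The classes $x_ju$ generate $R_+$ as a $\Q[u]$-algebra, so $R_+$ lies in the image. Since $i^*$ is injective and commutes with the sign changes, the preimage of $R_+$ lies in $H_T(X)_+$.
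\end{proof}

\subsection{The minus part}

\begin{lem}\label{minus}
$i^*(H_T(X)_-)\subset R_-$.
\end{lem}

\begin{proof}
Let $\alpha\in H_T(X)_-$ be homogeneous. Then $i^*\alpha$ is a combination of monomials containing $e$. Suppose that $e\,x_Ju^l$ occurs in it, and put $k=|J|$, so that $\deg\alpha=k+2l$. Let $K=\{1,\dots,n\}\setminus J$, and define
$$Z:=\{(g_0,\dots,g_n)\in X\mid g_j^2=-1\text{ for all }j\in K\}\ \cong\ (S^2)^{n-k}\times X_k((-1)^{n-k}c).$$
This subset is preserved by $T$ and by the sign changes.

Inside $Z\cap X^T$ lies the $k$-torus $L$ on which $e=1$ and $g_j=\sqrt{-1}\in T$ for all $j\in K$. Restriction to $L$ kills the $x_j$ with $j\in K$, and it keeps the monomials $e\,x_{J'}u^{l'}$ with $J'\subset J$ linearly independent. So $\alpha$ is nonzero on $L$, and hence $\alpha|_Z$ is a nonzero element of $H_T(Z)_-$.

We have $\delta(k,(-1)^{n-k}c)=\delta$. By (iii), (\ref{bound}) and the K\"unneth formula, $H(Z)_-$ vanishes in degrees below $2(n-k)+k+2\delta$. The same is true of $H_T(Z)_-$, since the minus part of the Serre spectral sequence over $BT$ has $E_2=H(BT)\otimes H(Z)_-$. Therefore $k+2l\geq 2n-k+2\delta$, that is, $l+|J|\geq n+\delta$.
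\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
As $\Q[u]$-modules, $R_+$ and $R_-$ are free on the monomials $x_Ju^{|J|}$ and $e\,x_Ju^{n+\delta-|J|}$ respectively. These have degrees $3|J|$ and $2n+2\delta-|J|$. Summing over $J$, we see that $R_+$ and $R_-$ have the Poincar\'e series (\ref{series}). Since $i^*$ is injective, the inclusions of Lemmas \ref{plus} and \ref{minus} are equalities.
\end{proof}

\begin{rmk}
By formality, $H(X)=H_T(X)/uH_T(X)$, so Theorem \ref{ring} also determines the ordinary cup product. Since $R_+$ and $R_-$ are spanned by monomials, both rings are bigraded by $(|J|,2l)$. This is the bigrading of \cite[Corollary 1.3]{b1}.
\end{rmk}

\subsection{The action of $SU(2)$}

For $c=\pm1$, all of $G$ acts on $X_n(c)$ by conjugation.

\begin{cor}
Let $c=\pm1$ and $X=X_n(c)$. Then $H_G(X)\cong H(X)\otimes H(BG)$ as an $H(BG)$-module. As a ring, $H_G(X)$ is spanned by the monomials $x_Ju^l\in R_+$ with $l-|J|$ even, together with the monomials $e\,x_Ju^l\in R_-$ with $l+|J|-n-\delta$ even.
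\end{cor}

\begin{proof}
We use the standard isomorphism $H_G(X)\cong H_T(X)^W$, where $W\cong\Z_2$ is the Weyl group. Because $G$ is connected, $W$ acts trivially on $H(X)$. Averaging over $W$ shows that $H_G(X)\to H(X)$ is onto, and Leray-Hirsch gives the first claim.

The generator of $W$ inverts $T$. It therefore negates $u$ and each $x_j$, and it sends $e$ to $b^{-1}(be)^{-1}=ce$. Since $c=(-1)^{n+\delta}$, the invariants in $R_+\oplus R_-$ are as stated.
\end{proof}

\begin{rmk}
Let $\mathcal{C}$ be a noncentral conjugacy class and choose $c\in \mathcal{C}\cap T$. The variety $X_n(\mathcal{C})$ of tuples with $g_0^2\cdots g_n^2\in\mathcal{C}$ maps equivariantly to $\mathcal{C}\cong G/T$ with fibre $X_n(c)$, so it is $G\times_TX_n(c)$. Hence $H_G(X_n(\mathcal{C}))\cong H_T(X_n(c))$ is also given by Theorem \ref{ring}, with $\delta=0$.
\end{rmk}

\end{document}
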